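\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\Sent}{\mathcal{S}}
\newcommand{\et}{\mathbin{\&}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\infi}{\boldsymbol{\infty}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1\quad\textemdash\quad}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Property}
\newdefinition{defn}[thm]{Definition}
\newdefinition{rmk}[thm]{Remark}
\newdefinition{rmks}[thm]{Remarks}
\newdefinition{exa}[thm]{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{A quantitative model of naive set theory\\ with two conditionals}
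\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weber's programme of inconsistent mathematics rests on a naive set theory with two conditionals. A relevant conditional states comprehension and extensionality, and an affine conditional supplies a deduction theorem. Slaney showed that the logic first proposed for this purpose derives contraction, which leaves the question whether a repaired theory can be non-trivial. We answer it positively, for an explicit axiomatization that includes excluded middle, constant domains and substitution of identicals in all contexts. In our model the truth of a sentence has a cost, and every theorem has bounded cost. The model accommodates either the full De Morgan laws or full distribution, which cannot be had together. It also yields a naive set theory that is conservative over $\ZFC$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

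Naive set theory has two principles: every condition determines a set, and sets with the same members are equal. Tolerating contradictions is not enough to save it. By Curry's argument \cite{curry}, every sentence follows from comprehension once the conditional satisfies modus ponens and contraction. The first question about a theory of this kind is therefore whether it is \emph{non-trivial}, that is, whether some sentence is unprovable in it. Positive answers are known for two families of conditionals.

\runin{Affine conditionals} An affine, or BCK, conditional allows hypotheses to be discarded and permuted, but not duplicated. It satisfies a deduction theorem for proofs that use each hypothesis at most once. Grishin \cite{grishin} proved by cut elimination that comprehension is consistent in such a logic. He also showed that extensionality, stated with the same conditional, restores contraction; see also \cite{cantini,terui}. Strengthening the logic is risky even without extensionality: comprehension has recently been shown to be inconsistent over \L ukasiewicz logic \cite{prelin}.

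\runin{Relevant conditionals} Brady \cite{brady89,brady06} proved that comprehension and extensionality together are non-trivial over certain weak relevant logics. His conditional is interpreted by a transfinite sequence of fixed point constructions. It admits neither weakening nor permutation, so ordinary reasoning from hypotheses is largely unavailable. Bacon's conditional \cite{bacon} gains weakening but still lacks permutation. Field, Lederman and \O gaard \cite{flo} compare these constructions and prove limits on the logics that can support extensionality.

\runin{Two conditionals} Badia and Weber \cite{bw} proposed to use one conditional of each kind, in a paraconsistent logic called subDLQ. The relevant conditional $\to$ appears in the set axioms, and the affine conditional $\imp$ is used for proofs. Weber's book \cite{weber} develops mathematics on this basis. Both conditionals may occur in the conditions that define sets, so neither Grishin's theorem nor Brady's applies. Slaney \cite{slaney} found that the published logic derives contraction, and showed that its propositional part becomes contraction-free when some axioms are removed. A propositional result of this kind does not decide whether the set theory is non-trivial. To our knowledge, no model has been known for naive set theory with extensionality and both conditionals.

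\medskip
The purpose of this paper is to construct such a model. We work with a base theory $\NS$, given in Figure \ref{fig:axioms}, and with two extensions of it. The theory $\NS+(\mathrm M)$ has the De Morgan laws as relevant equivalences, and $\NS+(\mathrm D)$ has distribution as a relevant equivalence. \emph{We prove that both are non-trivial} (Theorem \ref{thm:main}). The axiom list is our own and is deliberately generous; it is not a transcription of the lists in \cite{bw,slaney,weber}. Any formulation whose axioms and rules are derivable in one of the two theories inherits the result.

\runin{A quantitative model} We evaluate sentences at pairs made of a weight and a counter. The affine conditional consults only smaller values of the counter, as in step-indexed semantics \cite{am} and in Bacon's model \cite{bacon}. This makes its recursive definition well founded, but each application lowers the counter. The weights pay for that loss. We use the method of Dal Lago and Hofmann \cite{dlh}, as formulated by Brunel \cite{brunel}: weights add up under application, a norm converts a weight into an allowance of steps, and adequacy assigns a weight to each rule. Later credits \cite{credits} are a related device for paying for step indices. We place this construction inside Brady's transfinite one, and adapt his proof of extensionality \cite{brady71,brady89}.

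\runin{Classical sets} Any transitive set can be placed in the model with its first-order theory intact. It follows that a naive set can be postulated to satisfy $\ZFC$, and that the paradoxical sets then prove no new first-order statement about it (Theorem \ref{thm:cons}).

\runin{The boundary} The principles (M) and (D) together give contraction. So does the principle (U) that the universal quantifier distributes over conjunction, even in the absence of (M) and (D). We thus determine exactly which combinations of the three principles are non-trivial (Theorem \ref{thm:boundary}).

\runin{Outline} The theory is presented in Section \ref{sec:theory}. Section \ref{sec:model} builds the model and proves non-triviality. Classical sets are added in Section \ref{sec:classical}, and the trivial extensions are treated in Section \ref{sec:boundary}. Our metatheory is classical $\ZFC$.

\section{The theory}\label{sec:theory}

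\subsection{Syntax}

Terms and formulas are defined together:
\[
\begin{array}{rrcl}
\textbf{terms} & t,s,u,r & ::= & x \;\mid\; \{x\mid A\}_y\\[2pt]
\textbf{formulas} & A,B,C & ::= & t\in s \;\mid\; t=s \;\mid\; \bot \;\mid\; \neg A \;\mid\; A\et B \;\mid\; A\vee B\\
 & & \mid & A\to B \;\mid\; A\imp B \;\mid\; \forall x A \;\mid\; \exists x A
\end{array}
\]
The abstract $\{x\mid A\}_y$ binds two distinct variables $x$ and $y$. The variable $y$ stands for the set being defined, so circular definitions are allowed. We write $\{x\mid A\}$ when $y$ is not free in $A$. There is no restriction on $A$.

Expressions are taken up to renaming of bound variables, and substitution avoids capture. We abbreviate $(A\to B)\et(B\to A)$ by $A\eq B$. The connectives $\et$ and $\vee$ bind more tightly than the arrows. The set of sentences is denoted by $\Sent$.

\subsection{Axioms and rules}

\begin{defn}
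The theory $\NS$ has the axioms and rules of Figure \ref{fig:axioms}. In the rule (Rep), $C[\cdot]$ is a formula with one hole in the place of a subformula. The hole may lie inside an abstract, and variables may be captured when it is filled.
\end{defn}

\begin{figure}[p]
\small
\[
\begin{array}{ll}
\multicolumn{2}{l}{\textbf{Relevant axioms}}\\
(\mathrm{R1}) & A\to A \qquad \neg\neg A\to A \qquad \bot\to A\\
(\mathrm{R2}) & (A\to B)\et(B\to C)\to(A\to C)\\
(\mathrm{R3}) & (A\to B)\to((B\to C)\to(A\to C))\\
 & (A\to B)\to((C\to A)\to(C\to B))\\
(\mathrm{R4}) & (A\to\neg B)\to(B\to\neg A)\\
(\mathrm{R5}) & A\et\neg B\to\neg(A\to B) \qquad (A\to\neg A)\to\neg A\\
(\mathrm{R6}) & A\et B\to A \qquad A\et B\to B\et A \qquad A\et(B\et C)\eq(A\et B)\et C\\
(\mathrm{R7}) & A\to A\vee B \qquad A\vee B\to B\vee A \qquad A\vee(B\vee C)\eq(A\vee B)\vee C\\
(\mathrm{R8}) & \neg A\et\neg B\to\neg(A\vee B) \qquad \neg A\vee\neg B\to\neg(A\et B)\\
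(\mathrm{R9}) & A\et(B\vee C)\to(A\et B)\vee(A\et C)\\
 & (A\vee B)\et(A\vee C)\to A\vee(B\et C)\\[5pt]
\multicolumn{2}{l}{\textbf{Quantifier axioms}\quad(x\text{ not free in }C)}\\
(\mathrm{Q1}) & \forall xA\to A[t/x] \qquad A[t/x]\to\exists xA\\
(\mathrm{Q2}) & \neg\forall xA\eq\exists x\neg A \qquad \neg\exists xA\eq\forall x\neg A\\
(\mathrm{Q3}) & \mathsf{Q}x(C\circ A)\eq C\circ\mathsf{Q}xA
   \qquad(\mathsf{Q}\in\{\forall,\exists\},\ \circ\in\{\et,\vee\})\\
(\mathrm{Q4}) & \forall xA\et\forall xB\to\forall x(A\et B)\\
(\mathrm{Q5}) & \forall x(C\to A)\to(C\to\forall xA) \qquad \forall x(A\to C)\to(\exists xA\to C)\\[5pt]
\multicolumn{2}{l}{\textbf{Affine axioms}\quad(\text{in A7 and A8, }x\text{ not free in }C)}\\
(\mathrm{A1}) & (A\imp B)\imp((C\imp A)\imp(C\imp B))\\
(\mathrm{A2}) & (A\imp(B\imp C))\imp(B\imp(A\imp C))\\
(\mathrm{A3}) & A\imp(B\imp A)\\
(\mathrm{A4}) & A\imp(B\imp A\et B)\\
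(\mathrm{A5}) & (A\imp(B\imp C))\imp(A\et B\imp C)\\
(\mathrm{A6}) & (A\imp C)\imp((B\imp C)\imp(A\vee B\imp C))\\
(\mathrm{A7}) & \forall x(C\imp A)\imp(C\imp\forall xA)\\
(\mathrm{A8}) & \forall x(A\imp C)\imp(\exists xA\imp C)\\[5pt]
\multicolumn{2}{l}{\textbf{Mixed axioms}}\\
(\mathrm{X1}) & A\vee\neg A\\
(\mathrm{X2}) & (A\to B)\imp(A\imp B)\\
(\mathrm{X3}) & A\et\neg B\imp\neg(A\imp B) \qquad \neg(A\imp B)\imp\neg(A\to B)\\
(\mathrm{X4}) & \neg(A\et B)\imp\neg A\vee\neg B\\[5pt]
\multicolumn{2}{l}{\textbf{Set axioms}}\\
(\mathrm{S1}) & t\in s\eq A[t/x,s/y] \qquad\text{where } s \text{ is } \{x\mid A\}_y\\
(\mathrm{S2}) & t=s\eq\forall z(z\in t\eq z\in s) \qquad(z\text{ fresh})\\
(\mathrm{S3}) & t=s\imp(A[t/x]\to A[s/x])
\end{array}
\]
\[
\frac{A\qquad A\imp B}{B}\ (\mathrm{MP})
\qquad\quad
\frac{A}{\forall xA}\ (\mathrm{Gen})
\qquad\quad
\frac{A\eq B}{C[A]\eq C[B]}\ (\mathrm{Rep})
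\]
\caption{The theory $\NS$}
\label{fig:axioms}
\end{figure}

\begin{defn}
We consider three further schemes:
\[
\begin{array}{ll}
(\mathrm M) & \neg(A\vee B)\to\neg A\et\neg B \quad\text{and}\quad \neg(A\et B)\to\neg A\vee\neg B\\
(\mathrm D) & (A\et B)\vee(A\et C)\to A\et(B\vee C)\\
(\mathrm U) & \forall x(A\et B)\imp\forall xA\et\forall xB
\end{array}
\]
\end{defn}

\begin{rmks}\leavevmode
\begin{enumerate}
\item (M) consists of the converses of (R8), and (D) is the converse of the first axiom of (R9).
\item By (A4) and (A5), $\et$ is the multiplicative conjunction associated with $\imp$. Contraction is therefore the scheme $A\imp A\et A$.
\item The constant $\bot$ is a convenience. By (Q1) and (S1) it follows from $\forall x\forall y\,(x\in y)$. If $\bot$ is unprovable, then so is a sentence in which $\bot$ does not occur.
\end{enumerate}
\end{rmks}

\begin{prop}\label{prop:derived}
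The following rules are derivable in $\NS$.
\begin{enumerate}
\item From $A\to B$ infer $A\imp B$. Hence $\to$ satisfies modus ponens.
\item From $A$ and $B$ infer $A\et B$, and conversely.
\item Transitivity of $\to$, and transitivity of $\imp$.
\item From $A\imp C$ and $B\imp C$ infer $A\vee B\imp C$.
\item From $A\imp A'$ and $B\imp B'$ infer $A\et B\imp A'\et B'$.
\end{enumerate}
\end{prop}
\begin{proof}
Item 1 uses (X2), item 2 uses (A4) and (R6), item 3 uses (R2) and (A1), and item 4 uses (A6). For item 5, (A4) and transitivity give $A\imp(B'\imp A'\et B')$. By (A2) and transitivity we get $B\imp(A\imp A'\et B')$. We finish with (A2) and (A5).\qed
\end{proof}

\section{The quantitative model}\label{sec:model}

The model is obtained by three nested recursions. The innermost one solves the equations for membership, negation, conjunction, disjunction and the quantifiers. The middle one runs along the counter and interprets $\imp$. The outermost one runs along the ordinals and interprets $\to$. We first study the truth values on their own.

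\subsection{Cost functions}

Let $\Nb=\N\cup\{\infty\}$, with its usual order and addition. A \emph{weight} is an element of $\N$. The \emph{norm} of a weight $p$ is $\norm{p}=3^p$. It is increasing and satisfies
\begin{equation}\label{eq:norm}
2\norm{p}+1\le\norm{p+1}.
\end{equation}

\begin{defn}[Cost function]
A \emph{cost function} is a non-decreasing map $a:\Z\to\Nb$ such that $a(n)=0$ for $n<0$. For a weight $p$ and an integer $n$, called the \emph{counter}, we write
\[(p,n)\Vdash a\quad\text{iff}\quad a(n)\le p.\]
\end{defn}

Cost functions are ordered pointwise, and a smaller function is to be read as a truer value. The least one is $\zero$. The greatest one is $\infi$, which has value $\infty$ at every $n\ge0$. Sums, and suprema and infima of non-empty families, are taken pointwise. We will use without comment that $(p,n)\Vdash a$ implies $(p',n')\Vdash a$ whenever $p'\ge p$ and $n'\le n$.

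\begin{defn}[Affine implication]\label{def:lolli}
For cost functions $a$ and $b$, let $(a\multimap b)(n)$ be the least weight $p$ such that
\begin{equation}\label{eq:lolli}
\forall m<n\ \ \forall q\in\N,\qquad a(m)\le q\ \text{ implies }\ b(m-\norm{p+q})\le p+q.
\end{equation}
\end{defn}

\begin{prop}\label{prop:lolli}
$a\multimap b$ is a cost function, and $(p,n)\Vdash a\multimap b$ holds iff $p$ and $n$ satisfy \eqref{eq:lolli}. The value $(a\multimap b)(n)$ depends only on the values of $a$ and $b$ at integers smaller than $n$.
\end{prop}
\begin{proof}
If $\norm{p}\ge n$, then $m-\norm{p+q}$ is negative for all $m<n$, so \eqref{eq:lolli} holds. Hence the least weight exists, and it is $0$ for $n<0$. Condition \eqref{eq:lolli} is preserved when $n$ decreases. It is preserved when $p$ increases, because $b$ is non-decreasing. The last claim is read off the condition.\qed
\end{proof}

\subsection{Weighted entailment}

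\begin{defn}
Let $\Gamma=a_1,\dots,a_k$ be a finite multiset of cost functions, $b$ a cost function and $p$ a weight. We write $\Gamma\models_p b$ if, for all $n\in\Z$ and all weights $q_1,\dots,q_k$ such that $(q_i,n)\Vdash a_i$ for each $i$, we have
\[(w,\,n-\norm{w})\Vdash b\qquad\text{where } w=p+q_1+\dots+q_k.\]
\end{defn}

When $\Gamma$ is empty, $\models_p b$ says exactly that $b(n)\le p$ for all $n$.

\begin{lem}\label{lem:rules}
Weighted entailment has the following properties, where $i$ ranges over a non-empty set.
\begin{center}
\begin{tabular}{ll}
\textup{(Ax)} & If $b\le a$, then $a\models_0 b$.\\
\textup{(W)} & If $\Gamma\models_p b$ and $p\le p'$, then $\Gamma,\Delta\models_{p'}b$.\\
\textup{(Abs)} & If $\Gamma,a\models_p b$, then $\Gamma\models_p a\multimap b$.\\
\textup{(App)} & If $\Gamma\models_p a\multimap b$ and $\Delta\models_{p'}a$, then $\Gamma,\Delta\models_{p+p'+1}b$.\\
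\textup{(Sum)} & $\Gamma,a,b\models_p c$ holds iff $\Gamma,a+b\models_p c$.\\
\textup{(Sup)} & If $\Gamma\models_p b_i$ for all $i$, then $\Gamma\models_p\sup_i b_i$.\\
\textup{(Inf)} & If $\Gamma,a_i\models_p b$ for all $i$, then $\Gamma,\inf_i a_i\models_p b$.
\end{tabular}
\end{center}
\end{lem}
\begin{proof}\leavevmode
\begin{itemize}
\item (Ax) and (W) only raise the weight and lower the counter.

\item (Abs) Suppose the members of $\Gamma$ hold at counter $n$ with weights $q_i$, and put $w=p+\sum_i q_i$. We check \eqref{eq:lolli} for the pair $(w,n-\norm{w})$. Let $m<n-\norm{w}$ and $(q,m)\Vdash a$. Since $m\le n$, the members of $\Gamma$ hold at $m$ with the same weights. The hypothesis gives $(w+q,m-\norm{w+q})\Vdash b$, as required.

\item (App) Suppose the members of $\Gamma$ and $\Delta$ hold at counter $n$. Let $w_1$ be $p$ plus the weights used for $\Gamma$, let $w_2$ be $p'$ plus the weights used for $\Delta$, and put $w=w_1+w_2$. Then
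\[(w_1,n-\norm{w_1})\Vdash a\multimap b\qquad\text{and}\qquad(w_2,n-\norm{w_2})\Vdash a.\]
Take $m=n-\norm{w}-1$. We have $m<n-\norm{w_1}$ and $(w_2,m)\Vdash a$. So \eqref{eq:lolli} gives $(w,n-2\norm{w}-1)\Vdash b$. By \eqref{eq:norm}, $(w+1,n-\norm{w+1})\Vdash b$.

\item (Sum) We have $(q,n)\Vdash a+b$ iff $q=q_1+q_2$ for some weights with $(q_1,n)\Vdash a$ and $(q_2,n)\Vdash b$.

\item (Sup) The pair $(w,n-\norm{w})$ in the conclusion does not depend on $i$.

\item (Inf) Infima in $\Nb$ are attained. So $(q,n)\Vdash\inf_i a_i$ implies $(q,n)\Vdash a_i$ for some $i$, and we use the hypothesis for that $i$.\qed
\end{itemize}
\end{proof}

\begin{exa}
A Curry sentence, equivalent to ``this sentence $\imp\bot$'', must have a cost function $k$ with $k=k\multimap\infi$. Thus $k(n)$ is the least $p$ such that $m<3^{p+k(m)}$ for all $0\le m<n$. By induction, $k(n)=\lceil\log_9 n\rceil$ for $n\ge1$. Indeed, if $n\le 9^p$ and $1\le m<n$, then $m^2<9^{p}\,9^{k(m)}$; and if $n>9^p$, the condition fails at $m=9^p$. The cost of the Curry sentence is finite at every counter, but unbounded. We will accept as valid only the sentences of bounded cost.
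\end{exa}

\subsection{Valuations}

For the rest of the paper, $\odot$ denotes one of the two operations $+$ and $\max$. The first choice will validate (M) and the second will validate (D).

A \emph{valuation} is a map $v:\Sent\to\Nb^2$. We write $v(A)=(v^+A,v^-A)$, and read the two coordinates as the costs of $A$ and of its negation. Valuations are ordered coordinatewise, and form a complete lattice.

\begin{defn}\label{def:phi}
Let $E\subseteq\Sent^2$ and $j:\Sent^2\to\Nb$. For a valuation $v$, put
\[e_E(v)=\sup_{(A,B)\in E}\min(v^-A,v^+B),\]
with $\sup\emptyset=0$. The valuation $\Phi_{E,j}(v)$ is given by the following table, in which $u$ ranges over closed terms.
\[
\begin{array}{l|l}
\text{sentence} & \text{value under }\Phi_{E,j}(v)\\ \hline
t\in s,\ \text{where } s \text{ is } \{x\mid A\}_y & v(A[t/x,s/y])\\
t=s & v(\forall z(z\in t\eq z\in s))\\
\bot & (\infty,\ 0)\\
\neg A & (v^-A,\ v^+A)\\
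A\et B & (v^+A+v^+B,\ \min(v^-A,v^-B))\\
A\vee B & (\min(v^+A,v^+B),\ v^-A\odot v^-B)\\
\forall xA & (\sup_u v^+A[u/x],\ \inf_u v^-A[u/x])\\
\exists xA & (\inf_u v^+A[u/x],\ \sup_u v^-A[u/x])\\
A\imp B & (j(A,B),\ 0)\\
A\to B,\ \text{where }(A,B)\in E & (e_E(v),\ 0)\\
A\to B,\ \text{where }(A,B)\notin E & (\infty,\ 0)
\end{array}
\]
\end{defn}

Each entry is monotone in $v$ and in $j$. Define $v^0$ to be the valuation with constant value $(0,0)$, put $v^{\gamma+1}=\Phi_{E,j}(v^\gamma)$, and take suprema at limit ordinals. This sequence of \emph{approximations} is non-decreasing, so it is eventually constant. Its final value is a fixed point of $\Phi_{E,j}$, which we denote by $\fix(E,j)$.

\begin{lem}\label{lem:fix}\leavevmode
\begin{enumerate}
\item If $j\le j'$, then $\fix(E,j)\le\fix(E,j')$.
\item If $v=\fix(E,j)$, then $\min(v^+A,v^-A)=0$ for every sentence $A$.
\end{enumerate}
\end{lem}
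\begin{proof}
The first item holds for the approximations, by induction on $\gamma$ and monotonicity. We prove the second for the approximations as well. It holds for $v^0$. If both coordinates of a value are non-zero at a limit, then both are non-zero at some earlier ordinal.

Consider a successor step. Membership, identity and negation copy or swap a previous value. For $\bot$ and the conditionals, the second coordinate is $0$. For $\et$ and $\forall$, either some component has second coordinate $0$, and then so has the compound, or all components have first coordinate $0$, and then so has the compound. The cases of $\vee$ and $\exists$ are symmetric, since $0\odot0=0$.\qed
\end{proof}

\subsection{Interpretation of the affine conditional}

Fix $E\subseteq\Sent^2$. We define a valuation $v_n$ for each $n\in\Z$. For $n<0$, it has constant value $(0,0)$. For $n\ge0$, let $j_n(A,B)$ be the least weight $p$ that satisfies \eqref{eq:lolli} when $a(m)$ is read as $v_m^+A$ and $b(m)$ as $v_m^+B$. Only valuations $v_m$ with $m<n$ are involved, and any $p$ with $\norm{p}\ge n$ satisfies the condition. We put
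\[v_n=\fix(E,j_n),\qquad |A|_E(n)=v_n^+A.\]

A weight that satisfies the condition at $n+1$ satisfies it at $n$. So $j_n\le j_{n+1}$, and $v_n\le v_{n+1}$ by Lemma \ref{lem:fix}. It follows that $|A|_E$ is a cost function, and so is $n\mapsto e_E(v_n)$, which we denote by $e_E$. Note that $|\neg A|_E(n)=v_n^-A$.

\begin{prop}\label{prop:equations}
The pairs of cost functions $(|A|_E,|\neg A|_E)$ satisfy the equations given by the first eight lines of the table of Definition \ref{def:phi}, with $\infi$ and $\zero$ in place of $\infty$ and $0$. Moreover,
\begin{gather*}
|A\imp B|_E=|A|_E\multimap|B|_E,\qquad
|A\to B|_E=\begin{cases}e_E&\text{if }(A,B)\in E,\\ \infi&\text{otherwise,}\end{cases}\\
|\neg(A\imp B)|_E=|\neg(A\to B)|_E=\zero,\qquad \min(|A|_E,|\neg A|_E)=\zero.
\end{gather*}
\end{prop}
\begin{proof}
At a negative counter, both sides of each equation are $0$. At $n\ge0$, we use that $v_n$ is a fixed point of $\Phi_{E,j_n}$, the definition of $j_n$, and Lemma \ref{lem:fix}.\qed
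\end{proof}

\subsection{Interpretation of the relevant conditional}

We now choose $E$, by Brady's method: a relevant conditional is retained as long as no earlier stage has refuted it.

\begin{defn}[Stages]
By recursion on the ordinal $\alpha$, define
\[E_\alpha=\{(A,B)\in\Sent^2 : A\preceq_\beta B\text{ for all }\beta<\alpha\},\]
write $|A|_\alpha$ and $e_\alpha$ for $|A|_{E_\alpha}$ and $e_{E_\alpha}$, and put
\[A\preceq_\alpha B\quad\text{iff}\quad |B|_\alpha\le|A|_\alpha\ \text{ and }\ |\neg A|_\alpha\le|\neg B|_\alpha.\]
We write $A\preceq B$ if $A\preceq_\alpha B$ for all $\alpha$, and $A\equiv B$ if $A\preceq B$ and $B\preceq A$.
\end{defn}

Each $E_\alpha$ is a preorder, and $E_\alpha\subseteq E_\beta$ for $\beta\le\alpha$. As $\Sent^2$ is a set, there is an ordinal $\Omega$ with $E_\Omega=E_{\Omega+1}$. We fix one and write $|A|$ for $|A|_\Omega$.

\begin{lem}\label{lem:final}
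For all sentences $A$ and $B$, we have $|A\to B|=\zero$ if $A\preceq B$, and $|A\to B|=\infi$ otherwise.
\end{lem}
\begin{proof}
The set $E_{\alpha+1}$ is the intersection of $E_\alpha$ with $\preceq_\alpha$, so it is determined by $E_\alpha$. At limits we take intersections. By induction, $E_\alpha=E_\Omega$ for all $\alpha\ge\Omega$. Hence $(A,B)\in E_\Omega$ iff $A\preceq B$.

It remains to show that $e_\Omega=\zero$. If $(A,B)\in E_\Omega$, then $|B|\le|A|$. So $\min(|\neg A|,|B|)\le\min(|\neg A|,|A|)=\zero$.\qed
\end{proof}

\subsection{Extensionality}

Two closed terms $t$ and $s$ are \emph{coextensive} if $(u\in t)\equiv(u\in s)$ for every closed term $u$. Property \ref{prop:equations} and Lemma \ref{lem:final} give
\begin{equation}\label{eq:identity}
|t=s|=\zero\ \text{ if $t$ and $s$ are coextensive,}\qquad |t=s|=\infi\ \text{ otherwise.}
\end{equation}
We must show that coextensive terms can be exchanged everywhere, including on the left of $\in$ and inside abstracts.

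A \emph{closing substitution} $\sigma$ maps every variable to a closed term. For open formulas, $A\equiv B$ means that $A\sigma\equiv B\sigma$ for all such $\sigma$.

\begin{lem}[Substitution of identicals]\label{lem:leibniz}
Let $t$ and $s$ be closed terms, and assume one of the following.
\begin{enumerate}
\item[(a)] $t$ and $s$ are coextensive.
\item[(b)] $t$ is $\{z\mid T\}_y$ and $s$ is $\{z\mid S\}_y$, with $T\equiv S$.
\end{enumerate}
Then $A[t/x]\equiv A[s/x]$ for every formula $A$ with no free variable other than $x$.
\end{lem}
\begin{proof}
In this proof, $A$ ranges over the formulas with at most $x$ free, and we write $A[t]$ for $A[t/x]$. Let $v_{\alpha,n}$ be the valuation $v_n$ built from $E_\alpha$. We prove
\begin{equation}\label{eq:goal}
v_{\alpha,n}(A[t])=v_{\alpha,n}(A[s])\quad\text{for all }A
\end{equation}
by induction on $\alpha$, with a secondary induction on $n\ge0$. For $n<0$ there is nothing to prove.

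Fix $\alpha$ and $n\ge0$. Let $v=v_{\alpha,n}=\fix(E_\alpha,j_n)$, and let $v^\gamma$ be its approximations. Hypotheses (a) and (b), and the two induction hypotheses, are symmetric in $t$ and $s$. So it suffices to prove, by a third induction on $\gamma$, that
\begin{equation}\label{eq:inner}
v^\gamma(A[t])\le v(A[s])\quad\text{for all }A.
\end{equation}
This is clear at $0$ and at limits. We assume it for $\gamma$ and prove it for $\gamma+1$, by cases on $A$. In each case we use that $v$ is a fixed point.
\begin{itemize}
\item $A$ is $\bot$, a negation, a conjunction, a disjunction or a quantified formula. Apply \eqref{eq:inner} to the components of $A$, or to its instances at closed terms. The corresponding entry of the table is monotone.

\item $A$ is $r=r'$. Apply \eqref{eq:inner} to $\forall z(z\in r\eq z\in r')$.

\item $A$ is $B\imp C$. The number $j_n(B[t],C[t])$ is determined by the values of $B[t]$ and $C[t]$ under the $v_{\alpha,m}$ with $m<n$. By the induction on $n$, it equals $j_n(B[s],C[s])$.

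\item $A$ is $B\to C$. By the induction on $\alpha$, the pair $(B[t],C[t])$ belongs to $E_\alpha$ iff $(B[s],C[s])$ does. If neither does, both values are $(\infty,0)$. If both do, we use $e_{E_\alpha}(v^\gamma)\le e_{E_\alpha}(v)$.

\item $A$ is $r\in r'$, where $r'$ is an abstract $\{z\mid B\}_y$. Put $B'=B[r/z,r'/y]$. Then
\[v^{\gamma+1}(A[t])=v^\gamma(B'[t])\le v(B'[s])=v(A[s]).\]

\item $A$ is $r\in x$, and (a) holds. The preceding case, applied to the formula $r\in t$, and then coextensiveness, give
\[v^{\gamma+1}(r[t]\in t)\le v(r[s]\in t)=v(r[s]\in s).\]

\item $A$ is $r\in x$, and (b) holds. Put $T'=T[r/z,x/y]$ and $S'=S[r/z,x/y]$. Then $T'[s]\equiv S'[s]$, and therefore
\[v^{\gamma+1}(r[t]\in t)=v^\gamma(T'[t])\le v(T'[s])=v(S'[s])=v(r[s]\in s).\]
\end{itemize}
This proves \eqref{eq:inner}, and hence \eqref{eq:goal}.\qed
\end{proof}

\begin{rmk}
The case of $\imp$ is the reason for the counter. This connective is not monotone in its antecedent, so an inequality such as \eqref{eq:inner} cannot be passed through it. But it consults only smaller counters, where equality is already known.
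\end{rmk}

\begin{lem}[Replacement]\label{lem:rep}
If $A\equiv B$, then $C[A]\equiv C[B]$ for every context $C[\cdot]$.
\end{lem}
\begin{proof}
By induction on the context. By Property \ref{prop:equations}, $\equiv$ is preserved by $\neg$, $\et$, $\vee$, $\imp$ and the quantifiers. It is preserved by $\to$, because membership of a pair in $E_\alpha$ depends only on the $\equiv$-classes of its components.

In the remaining case, the context is a membership or an identity, one of whose terms is $\{z\mid C'[\cdot]\}_y$. Let $\sigma$ be a closing substitution. By the induction hypothesis, the terms $(\{z\mid C'[A]\}_y)\sigma$ and $(\{z\mid C'[B]\}_y)\sigma$ satisfy (b). Lemma \ref{lem:leibniz} then gives $C[A]\sigma\equiv C[B]\sigma$.\qed
\end{proof}

\subsection{Adequacy}

\begin{defn}[Validity]
A formula $A$ is \emph{$p$-valid} if $\models_p|A\sigma|$ for every closing substitution $\sigma$. It is \emph{valid} if it is $p$-valid for some weight $p$.
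\end{defn}

The same weight must serve for all counters and all closing substitutions.

\begin{thm}[Adequacy]\label{thm:adequacy}\leavevmode
\begin{enumerate}
\item Every axiom of $\NS$ is $2$-valid. So is \textup{(M)} if $\odot$ is $+$, and so is \textup{(D)} if $\odot$ is $\max$.
\item The rules \textup{(MP)}, \textup{(Gen)} and \textup{(Rep)} preserve validity.
\end{enumerate}
\end{thm}
\begin{proof}
A closed instance of an axiom belongs to the same scheme, so for the first item we consider only sentences. For an axiom $L\to R$, Lemma \ref{lem:final} reduces $0$-validity to $L\preceq_\alpha R$ for an arbitrary $\alpha$. An axiom $L\eq R$ requires this in both directions.

\medskip\noindent\emph{Relevant axioms that do not mention nested conditionals.}
Fix $\alpha$. Write $a=|A|_\alpha$ and $\bar a=|\neg A|_\alpha$, and likewise for $B$ and $C$. Write $a_u$ and $\bar a_u$ for the instance of $A$ at $u$.

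By Property \ref{prop:equations}, the two sides have the same pair of values in the first two axioms of (R1), in the commutativity and associativity axioms, and in (Q2), (S1) and (S2). The same is true of (Q3), because in $\Nb$ each of $+$, $\min$ and $\max$ commutes with non-empty suprema and infima in each argument. The other axioms of this group amount to the following comparisons.
{\small
\[
\begin{array}{l|l|l}
 & |R|_\alpha\le|L|_\alpha & |\neg L|_\alpha\le|\neg R|_\alpha\\ \hline
\mathrm{R1} & a\le\infi & \zero\le\bar a\\
\mathrm{R6} & a\le a+b & \min(\bar a,\bar b)\le\bar a\\
\mathrm{R7} & \min(a,b)\le a & \bar a\le\bar a\odot\bar b\\
\mathrm{R8} & \bar a\odot\bar b\le\bar a+\bar b & \min(a,b)=\min(a,b)\\
 & \min(\bar a,\bar b)=\min(\bar a,\bar b) & a\odot b\le a+b\\
\mathrm{R9} & \min(a+b,a+c)=a+\min(b,c) & \min(\bar a,\bar b\odot\bar c)\le\min(\bar a,\bar b)\odot\min(\bar a,\bar c)\\
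 & \min(a,b+c)\le\min(a,b)+\min(a,c) & \min(\bar a\odot\bar b,\bar a\odot\bar c)=\bar a\odot\min(\bar b,\bar c)\\
\mathrm{Q1} & a_t\le\sup_u a_u & \inf_u\bar a_u\le\bar a_t\\
 & \inf_u a_u\le a_t & \bar a_t\le\sup_u\bar a_u\\
\mathrm{Q4} & \sup_u(a_u+b_u)\le\sup_u a_u+\sup_u b_u & \min(\inf_u\bar a_u,\inf_u\bar b_u)=\inf_u\min(\bar a_u,\bar b_u)
\end{array}
\]}%
The two inequalities for (R9) are checked at each counter. If one of the two minima on the right equals its first argument, the right side is at least that argument. Otherwise the right side equals the second argument of the minimum on the left.

When $\odot$ is $+$, all comparisons for (R8) are equalities, which gives (M). When $\odot$ is $\max$, both comparisons for the first axiom of (R9) are equalities, which gives (D).

\medskip\noindent\emph{Relevant axioms with nested conditionals.}
In (R2), (R3), (R4) and (Q5) we have $|\neg L|_\alpha=\zero$, so only $|R|_\alpha\le|L|_\alpha$ needs proof. Call a conditional \emph{retained} if the pair formed by its antecedent and consequent belongs to $E_\alpha$. The sentence $L$ is a conditional, a conjunction of two conditionals, or a universally quantified conditional. If one of these conditionals or instances is not retained, then $|L|_\alpha=\infi$ and we are done. Otherwise $|L|_\alpha\ge e_\alpha$, and it suffices to show that $R$ is retained.
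\begin{itemize}
\item (R2) This is the transitivity of $E_\alpha$.

\item (R3) Let $(A,B)\in E_\alpha$ and $\beta<\alpha$. Then $(A,B)\in E_\beta$. So $(B,C)\in E_\beta$ implies $(A,C)\in E_\beta$, which gives $(B\to C)\preceq_\beta(A\to C)$. As this holds for all $\beta<\alpha$, $R$ is retained. The second axiom uses transitivity on the other side.

\item (R4) Both $A\preceq_\beta\neg B$ and $B\preceq_\beta\neg A$ say that $|\neg B|_\beta\le|A|_\beta$ and $|\neg A|_\beta\le|B|_\beta$.

\item (Q5) If $C\preceq_\beta A[u/x]$ for all $u$, then $\sup_u|A[u/x]|_\beta\le|C|_\beta$ and $|\neg C|_\beta\le\inf_u|\neg A[u/x]|_\beta$. So $C\preceq_\beta\forall xA$. The existential axiom is dual.
\end{itemize}
For the first axiom of (R5), we have $|R|_\alpha=\zero$. We also need $\min(\bar a,b)\le|A\to B|_\alpha$. This holds by the definition of $e_\alpha$ if $(A,B)\in E_\alpha$, and trivially otherwise. Taking $\neg A$ for $B$ gives $\bar a\le|A\to\neg A|_\alpha$. Together with $|\neg(A\to\neg A)|_\alpha=\zero$, this proves the second axiom.

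\medskip\noindent\emph{Affine axioms.}
From now on the letters $a,b,c$ denote values at stage $\Omega$. We use Lemma \ref{lem:rules}. By (Abs), it suffices to establish the following entailments.
\begin{itemize}
\item (A1) $a\multimap b,\ c\multimap a,\ c\models_2 b$, by (Ax) and two uses of (App).
\item (A2) $a\multimap(b\multimap c),\ b,\ a\models_2 c$, in the same way.
\item (A3) $a,b\models_0 a$, by (Ax) and (W).
\item (A4) $a,b\models_0 a+b$, by (Ax) and (Sum).
\item (A5) $a\multimap(b\multimap c),\ a+b\models_2 c$, by the entailment for (A2) and (Sum).
\item (A6) Let $\Gamma=a\multimap c,\ b\multimap c$. By (App) and (W), we have $\Gamma,a\models_1c$ and $\Gamma,b\models_1c$. By (Inf), $\Gamma,\min(a,b)\models_1c$.
\item (A7) Let $d=\sup_u(c\multimap a_u)$. By (Ax) and (App), $d,c\models_1a_u$ for all $u$. By (Sup), $d,c\models_1\sup_u a_u$.
\item (A8) Let $d=\sup_u(a_u\multimap c)$. By (Ax) and (App), $d,a_u\models_1c$ for all $u$. By (Inf), $d,\inf_u a_u\models_1c$.
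\end{itemize}

\noindent\emph{Mixed axioms and \textup{(S3)}.}
(X1) has cost $\zero$ by Property \ref{prop:equations}. The others have the form $L\imp R$. By (Ax) and (Abs), it is enough to show that $|R|\le|L|$.
\begin{itemize}
\item (X2) If $|A\to B|\ne\infi$, then $A\preceq B$ by Lemma \ref{lem:final}. So $b\le a$, and $a\multimap b=\zero$ by (Ax) and (Abs).
\item (X3) In both axioms $|R|=\zero$.
\item (X4) Both sides have cost $\min(\bar a,\bar b)$.
\item (S3) If $|t=s|\ne\infi$, then $t$ and $s$ are coextensive by \eqref{eq:identity}. Lemmas \ref{lem:leibniz} and \ref{lem:final} give $|R|=\zero$.
\end{itemize}

\noindent\emph{Rules.}
If $A$ is $p$-valid and $A\imp B$ is $p'$-valid, then $B$ is $(p+p'+1)$-valid by (App). If $A$ is $p$-valid, then so is $\forall xA$ by (Sup). Finally, suppose that $A\eq B$ is valid. No closed instance of it has cost $\infi$, so $A\equiv B$ by Lemma \ref{lem:final}. By Lemmas \ref{lem:rep} and \ref{lem:final}, $C[A]\eq C[B]$ is $0$-valid.\qed
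\end{proof}

\begin{thm}[Non-triviality]\label{thm:main}
Neither $\NS+(\mathrm M)$ nor $\NS+(\mathrm D)$ proves $\bot$. In particular, neither proves $\forall x\forall y\,(x\in y)$.
\end{thm}
\begin{proof}
Take $\odot$ to be $+$ for the first theory and $\max$ for the second. By Theorem \ref{thm:adequacy}, every provable sentence has a bounded cost function. But $|\bot|=\infi$.\qed
\end{proof}

\section{Extending the model: classical sets}\label{sec:classical}

A non-trivial theory might still prove false statements about ordinary sets. We show here that the two theories do not. Throughout the section, (P) stands for (M) or (D), and $\odot$ is chosen accordingly.

\subsection{Names}

Let $V$ be a non-empty transitive set. We add to the language a constant $\check a$ for each $a\in V\cup\{V\}$, and extend all schemes to the new language. Quantifiers now range over the enlarged set of closed terms. The table of Definition \ref{def:phi} receives one more line:
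\[\Phi_{E,j}(v)(t\in\check a)=\Bigl(\inf_{b\in a}v^+(t=\check b),\ 0\Bigr),\qquad\text{with }\inf\emptyset=\infty.\]

\begin{prop}\label{prop:names}
Lemmas \ref{lem:final}, \ref{lem:leibniz} and \ref{lem:rep}, equation \eqref{eq:identity} and Theorem \ref{thm:adequacy} hold for the extended language.
\end{prop}
\begin{proof}
The new entry is monotone and its second coordinate is $0$, so Lemma \ref{lem:fix} still holds. Lemma \ref{lem:leibniz} has one new case, where $A$ is $r\in\check a$. It follows from \eqref{eq:inner} applied to the formulas $r=\check b$ for $b\in a$. The case of $r\in x$ under hypothesis (a) appeals to this new case when $t$ is a constant. A constant contains no hole, so Lemma \ref{lem:rep} has no new case. The other proofs are unchanged.\qed
\end{proof}

By \eqref{eq:identity}, $|t\in\check a|$ is $\zero$ if $t$ is coextensive with $\check b$ for some $b\in a$, and is $\infi$ otherwise.

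\begin{lem}\label{lem:names}
Let $a,b\in V\cup\{V\}$. Then $|\check a=\check b|$ is $\zero$ if $a=b$, and $\infi$ otherwise. Likewise $|\check a\in\check b|$ is $\zero$ if $a\in b$, and $\infi$ otherwise.
\end{lem}
\begin{proof}
Coextensiveness is an equivalence relation. So both claims follow once we show that $a=b$ whenever $\check a$ and $\check b$ are coextensive. We argue by induction on the rank of $a$.

If $c\in a$, then $|\check c\in\check b|=|\check c\in\check a|=\zero$. So $\check c$ is coextensive with $\check d$ for some $d\in b$, and $c=d$ by induction. Thus $a\subseteq b$. If $d\in b$, then in the same way $\check d$ is coextensive with $\check c$ for some $c\in a$, and $c=d$ by induction. Thus $b\subseteq a$.\qed
\end{proof}

\subsection{Interpretation of classical formulas}

A \emph{classical formula} is a formula of first-order set theory, written with $\in$, $=$, $\neg$, $\wedge$ and $\exists$. Its translation $F^*$ leaves atomic formulas unchanged, and is otherwise defined by
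\[(\neg F)^*=F^*\imp\bot,\qquad(F\wedge G)^*=F^*\et G^*,\qquad(\exists xF)^*=\exists x\,(x\in\check V\et F^*).\]
The only constant used by the translation is $\check V$.

\begin{lem}\label{lem:classical}
For every classical formula $F(x_1,\dots,x_l)$ there is a weight $p$ with the following property. Let $a_1,\dots,a_l\in V$, and put $f=|F^*[\check a_1/x_1,\dots,\check a_l/x_l]|$. If $F(a_1,\dots,a_l)$ is true in $(V,\in)$, then $\models_p f$. If it is false there, then $f\models_p\infi$.
\end{lem}
\begin{proof}
By induction on $F$, using Lemma \ref{lem:rules}. We leave the parameters implicit. By (W), we may take a single weight $p$ for the immediate subformulas $G$ and $H$. Their cost functions are denoted by $g$ and $h$.
\begin{itemize}
\item $F$ is atomic. The weight $0$ works, by Lemma \ref{lem:names} and (Ax).

\item $F$ is $\neg G$, so $f=g\multimap\infi$. If $G$ is false, then $\models_p f$ by (Abs). If $G$ is true, then $f\models_{p+1}\infi$ by (Ax) and (App). The weight $p+1$ works.

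\item $F$ is $G\wedge H$, so $f=g+h$. If both conjuncts are true, then $f$ is bounded by $2p$. If one is false, then $f\models_p\infi$ by (W) and (Sum). The weight $2p$ works.

\item $F$ is $\exists xG$. Then $f=\inf_u f_u$, where $f_u=|u\in\check V|+|G^*[u/x]|$. If $G(a)$ is true for some $a\in V$, then $f\le f_{\check a}$, which is bounded by $p$.

Suppose now that $G(a)$ is false for all $a\in V$, and let $u$ be a closed term. If $|u\in\check V|=\infi$, then $f_u=\infi$. Otherwise $u$ is coextensive with $\check a$ for some $a\in V$, and $f_u=|G^*[\check a/x]|$ by Lemma \ref{lem:leibniz}. In both cases $f_u\models_p\infi$. By (Inf), $f\models_p\infi$. The weight $p$ works.\qed
\end{itemize}
\end{proof}

\begin{thm}\label{thm:truth}
A classical sentence $F$ is true in $(V,\in)$ iff $F^*$ is valid.
\end{thm}
\begin{proof}
If $F$ is true, apply Lemma \ref{lem:classical}. If $F$ is false, that lemma and (Abs) show that $F^*\imp\bot$ is valid. Then $F^*$ cannot be valid, since (MP) preserves validity and $\bot$ is not valid.\qed
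\end{proof}

\subsection{Conservativity}

Consider the original language with a single new constant $\check V$. Let $\ZFC^*$ be the set of translations of the sentences provable in $\ZFC$. We use the reflection theorem \cite[Chapter 12]{jech}: for any finite list of sentences, $\ZFC$ proves that there is a non-empty transitive set $V$ such that each of them is equivalent to its relativization to $V$.

\begin{thm}[Conservativity]\label{thm:cons}
For every classical sentence $F$, the theory $\NS+(\mathrm P)+\ZFC^*$ proves $F^*$ iff $\ZFC$ proves $F$.
\end{thm}
\begin{proof}
The implication from right to left holds by definition. Conversely, fix a derivation of $F^*$. It uses finitely many axioms $F_1^*,\dots,F_m^*$ from $\ZFC^*$.

We now reason inside $\ZFC$, in which all the preceding constructions take place. Choose a transitive set $V$ that reflects $F,F_1,\dots,F_m$, and build the model over it. Each $F_i$ holds, so it is true in $V$, so $F_i^*$ is valid by Theorem \ref{thm:truth}. By Property \ref{prop:names}, every line of the derivation is valid. Hence $F$ is true in $V$ by Theorem \ref{thm:truth}, and $F$ holds by the choice of $V$.\qed
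\end{proof}

\section{The boundary}\label{sec:boundary}

Neither choice of $\odot$ validates both (M) and (D), and neither validates (U). We now show that no model could do so. The rules of Property \ref{prop:derived} are used freely.

\subsection{Contraction}

We recall Curry's argument in the present notation.

\begin{lem}\label{lem:curry}
An extension of $\NS$ that proves $A\imp A\et A$ for all sentences $A$ proves every formula.
\end{lem}
\begin{proof}
Let $r$ be $\{x\mid x\in x\imp\bot\}$ and let $K$ be $r\in r$. By (S1), we have $K\imp(K\imp\bot)$ and $(K\imp\bot)\imp K$. The first gives $K\et K\imp\bot$ by (A5), and hence $K\imp\bot$. The second then gives $K$. So $\bot$ is provable, and (R1) gives every formula.\qed
\end{proof}

\subsection{De Morgan laws and distribution}

The derivability of contraction in subDL is due to Slaney \cite{slaney}. The next lemma is the corresponding fact for our axioms, and we claim no novelty for it.

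\begin{lem}\label{lem:md}
$\NS+(\mathrm M)+(\mathrm D)$ proves $A\imp A\et A$.
\end{lem}
\begin{proof}
Let $B$ be $\neg A\et\neg A$. By (D) and (R6), $B\vee B\to\neg A$. By (R4), $A\to\neg(B\vee B)$. So (M) gives $A\imp\neg B\et\neg B$. By (X4), $\neg B\imp\neg\neg A\vee\neg\neg A$, and hence $\neg B\imp A$ by (R1). Therefore $A\imp A\et A$.\qed
\end{proof}

\subsection{Quantifiers and conjunction}

The following derivation uses neither (M) nor (D). So in the presence of (U), removing these propositional principles does not save the set theory.

\begin{lem}\label{lem:u}
$\NS+(\mathrm U)$ proves $A\imp A\et A$ for every sentence $A$.
\end{lem}
\begin{proof}
Fix a closed term $u$, and put
\[B(x)\ =\ (u\in x)\vee A,\qquad C(x)\ =\ \neg(u\in x)\vee A.\]
By (R7), each of $u\in x$ and $A$ implies $B(x)$, and each of $\neg(u\in x)$ and $A$ implies $C(x)$. With (A4) and (A2), we obtain
\[u\in x\imp(A\imp B(x)\et C(x)),\qquad\neg(u\in x)\imp(A\imp B(x)\et C(x)).\]
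In the first formula $A$ is used for $C(x)$, and in the second it is used for $B(x)$. By (X1), $A\imp B(x)\et C(x)$. Then (Gen), (A7) and (U) give
\[A\imp\forall xB(x)\et\forall xC(x).\]
Instantiate the first quantifier at $\{z\mid A\}$. Both disjuncts then imply $A$, by (S1). So $\forall xB(x)\imp A$. Instantiate the second at $\{z\mid\neg A\}$. By (S1) and (Rep), its first disjunct is equivalent to $\neg\neg A$. So $\forall xC(x)\imp A$. Therefore $A\imp A\et A$.\qed
\end{proof}

\begin{thm}\label{thm:boundary}
Let $X$ be a subset of $\{(\mathrm M),(\mathrm D),(\mathrm U)\}$. The theory $\NS+X$ is non-trivial iff $X\subseteq\{(\mathrm M)\}$ or $X\subseteq\{(\mathrm D)\}$.
\end{thm}
\begin{proof}
These theories are non-trivial by Theorem \ref{thm:main}. Every other $X$ contains (U), or contains both (M) and (D). Then $\NS+X$ is trivial by Lemmas \ref{lem:curry}, \ref{lem:md} and \ref{lem:u}.\qed
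\end{proof}

\section{Conclusion}

Naive set theory can have extensionality, excluded middle and an affine deduction theorem together, provided the set axioms are stated with a second, relevant conditional. In the model, the counter makes the affine conditional compatible with substitution of identicals, and the weights give it permutation. Either (M) or (D) may be added, and the resulting theories can be combined conservatively with $\ZFC$.

Two questions are not answered by our construction.

\runin{Negated conditionals} The model gives cost $\zero$ to the negation of every conditional. It therefore validates $\neg(t=t)$ along with $t=t$. This does not affect Theorems \ref{thm:main} and \ref{thm:cons}, since the translation of classical negation uses $\imp$ and $\bot$. It does mean that the model cannot show that a sentence such as $\neg(\emptyset=\emptyset)$ is unprovable. That would need a finer treatment of the second coordinate of valuations.

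\runin{Infinitary rules} Validity requires one bound for all instances of a formula. Our proof therefore does not cover the rule that infers $\forall xA$ from its closed instances. Bacon \cite{baconomega} showed that naive truth theories become $\omega$-inconsistent under modest assumptions on the conditional, so some restriction is to be expected. It would be useful to know for which formulas this rule can safely be added.

\begin{thebibliography}{99}

\bibitem{am}
A.~W. Appel and D.~McAllester.
\newblock An indexed model of recursive types for foundational proof-carrying code.
\newblock {\em ACM Transactions on Programming Languages and Systems}, 23(5):657--683, 2001.

\bibitem{bacon}
A.~Bacon.
\newblock A new conditional for naive truth theory.
\newblock {\em Notre Dame Journal of Formal Logic}, 54(1):87--104, 2013.

\bibitem{baconomega}
A.~Bacon.
\newblock Curry's paradox and $\omega$-inconsistency.
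\newblock {\em Studia Logica}, 101(1):1--9, 2013.

\bibitem{bw}
G.~Badia and Z.~Weber.
\newblock A substructural logic for inconsistent mathematics.
\newblock In {\em Dialetheism and its Applications}, pages 155--176. Springer, 2019.

\bibitem{brady71}
R.~T. Brady.
\newblock The consistency of the axioms of abstraction and extensionality in a three-valued logic.
\newblock {\em Notre Dame Journal of Formal Logic}, 12(4):447--453, 1971.

\bibitem{brady89}
R.~T. Brady.
\newblock The non-triviality of dialectical set theory.
\newblock In G.~Priest, R.~Routley and J.~Norman, editors, {\em Paraconsistent Logic: Essays on the Inconsistent}. Philosophia, 1989.

\bibitem{brady06}
R.~T. Brady.
\newblock {\em Universal Logic}.
\newblock CSLI Publications, 2006.

\bibitem{brunel}
A.~Brunel.
\newblock Quantitative classical realizability.
\newblock {\em Information and Computation}, 241:62--95, 2015.

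\bibitem{cantini}
A.~Cantini.
\newblock The undecidability of Gri\v{s}in's set theory.
\newblock {\em Studia Logica}, 74(3):345--368, 2003.

\bibitem{curry}
H.~B. Curry.
\newblock The inconsistency of certain formal logics.
\newblock {\em Journal of Symbolic Logic}, 7(3):115--117, 1942.

\bibitem{dlh}
U.~Dal Lago and M.~Hofmann.
\newblock Realizability models and implicit complexity.
\newblock {\em Theoretical Computer Science}, 412(20):2029--2047, 2011.

\bibitem{flo}
H.~Field, H.~Lederman and T.~F. \O gaard.
\newblock Prospects for a naive theory of classes.
\newblock {\em Notre Dame Journal of Formal Logic}, 58(4):461--506, 2017.

\bibitem{grishin}
V.~N. Grishin.
\newblock Predicate and set-theoretic calculi based on logic without contractions.
\newblock {\em Mathematics of the USSR-Izvestiya}, 18(1):41--59, 1982.

\bibitem{jech}
T.~Jech.
\newblock {\em Set Theory}.
\newblock Springer, third edition, 2003.

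\bibitem{prelin}
\newblock Prelinearity and Russell's paradox: the inconsistency of Cantor--\L ukasiewicz set theory.
\newblock Preprint, arXiv:2612.36986, 2026.

\bibitem{slaney}
J.~Slaney.
\newblock On a suggested logic for paraconsistent mathematics.
\newblock {\em Australasian Journal of Logic}, 22(2), 2025.

\bibitem{credits}
S.~Spies, L.~G\"aher, J.~Tassarotti, R.~Jung, R.~Krebbers, L.~Birkedal and D.~Dreyer.
\newblock Later credits: resourceful reasoning for the later modality.
\newblock {\em Proceedings of the ACM on Programming Languages}, 6(ICFP), 2022.

\bibitem{terui}
K.~Terui.
\newblock Light affine set theory: a naive set theory of polynomial time.
\newblock {\em Studia Logica}, 77(1):9--40, 2004.

\bibitem{weber}
Z.~Weber.
\newblock {\em Paradoxes and Inconsistent Mathematics}.
\newblock Cambridge University Press, 2021.

\end{thebibliography}

\end{document}
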